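\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{The theorems of Dirac and Ore in constant depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Dirac (1952), a graph on $n\ge3$ vertices with minimum degree at least $n/2$ is Hamiltonian. Goldberg (1987) asked whether the cycle can be found quickly in parallel. Dahlhaus, Hajnal and Karpinski achieved time $O(\log^4n)$, and F\"urer and Raghavachari achieved $O(\log^3n)$. We determine the exact complexity of the problem.
(1) A Hamiltonian cycle can be constructed by uniform threshold circuits of constant depth and polynomial size, even under the weaker condition of Ore.
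(2) Every function that solves the problem is hard for this class, $\TC$.
Hence the problem is solvable in deterministic logarithmic space, and its optimal time on a CRCW PRAM with polynomially many processors is $\Theta(\log n/\log\log n)$. As an application, we improve the $\NC$ algorithm of Christofides, Keevash, K\"uhn and Osthus (2012) for robustly expanding digraphs to $\TC$.
\end{abstract}

\section{Introduction}
Graphs and digraphs have no loops or multiple edges, and a graph is identified with the digraph that has both orientations of each edge. For vertex sets $S$ and $T$, not necessarily disjoint, $e(S,T)$ is the number of arcs $xy$ with $x\in S$ and $y\in T$. We write $\delta^0(D)$ for the smallest indegree or outdegree of a digraph $D$, and $[n]$ for $\{1,\ldots,n\}$. Paths and cycles in digraphs are directed. A graph on $n\ge3$ vertices is a {\it Dirac graph} if its minimum degree is at least $n/2$. It is an {\it Ore graph} if $d(u)+d(v)\ge n$ for all distinct nonadjacent $u,v$. Every Dirac graph is an Ore graph.

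\begin{thm}[Dirac~\cite{Dirac}, Ore~\cite{Ore}]
Every Ore graph has a Hamiltonian cycle.
\end{thm}

The classical proof may need linearly many exchanges of edges, each depending on the previous ones. At FOCS 1987, Goldberg asked whether a Hamiltonian cycle of a Dirac graph can be found in $\NC$, that is, in polylogarithmic time with polynomially many processors (see~\cite{BLM,DHK}). This led to the following results.

\begin{thm}\label{THM: known}
(a) (Dahlhaus, Hajnal, Karpinski~\cite{DHK}) A Hamiltonian cycle of a Dirac graph can be found in time $O(\log^4n)$ on a CREW PRAM with linearly many processors.

(b) (F\"urer, Raghavachari~\cite{FR}) In the same model, time $O(\log^3n)$ suffices for digraphs in which $d^+(u)+d^-(v)\ge n$ whenever $u\ne v$ and $uv$ is not an arc. In particular, it suffices for Ore graphs.
\end{thm}

S\'ark\"ozy~\cite{Sar} gave an $\NC^4$ algorithm under an approximate form of Chv\'atal's degree condition. Christofides, Keevash, K\"uhn and Osthus~\cite{CKKO} gave an $\NC$ algorithm for robustly expanding digraphs. More recently, Biton, Levi and Medina~\cite{BLM} found a randomized distributed algorithm for Ore graphs that takes $O(\log n)$ rounds.

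These results leave the exact complexity of Goldberg's problem open. To our knowledge, it was not known whether logarithmic space suffices. The algorithms of~\cite{BLM,DHK} shrink a path cover by a constant factor in each phase, and so they use logarithmically many phases. We show that a bounded number of phases is enough.

Throughout, $\TC$ is the class of functions computed by DLOGTIME-uniform circuits of constant depth and polynomial size with unbounded fan-in Boolean and majority gates. Without majority gates one obtains $\AC$. Functions in $\TC$ are in $\NC^1$ and are computable in logarithmic space. Our input is an adjacency matrix, and paths and cycles are output as ordered lists of vertices.

\begin{thm}\label{THM: main}
(1) There is a function in $\TC$ that maps every Ore graph to one of its Hamiltonian cycles.

(2) Every function on graphs that maps each Dirac graph to one of its Hamiltonian cycles is $\TC$-hard under $\AC$ Turing reductions.
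\end{thm}

\begin{cor}\label{COR: pram}
A Hamiltonian cycle of a Dirac graph or an Ore graph can be found in deterministic logarithmic space. On a CRCW PRAM with polynomially many processors, the optimal time for either problem is $\Theta(\log n/\log\log n)$.
\end{cor}

\noindent{\bf Remarks:} (1) Taking alternate edges of the cycle gives a perfect matching of a Dirac graph of even order in $\TC$. The bound in~\cite{DHK} is $\NC^2$.

(2) The improvement over Theorem~\ref{THM: known} concerns depth and space. The size of our circuits is a polynomial of large degree.

\medskip
Following~\cite{KOT}, call an $n$-vertex digraph a {\it robust $(\nu,\tau)$-outexpander} if, for every set $S$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ inneighbours in $S$. Our method also strengthens the result of~\cite{CKKO}.

\begin{thm}\label{THM: app}
Fix $\alpha,\nu,\tau\in(0,1)$ with $\tau<\alpha/2$. There is a function in $\TC$ that, for all large $n$, finds a Hamiltonian cycle in every $n$-vertex robust $(\nu,\tau)$-outexpander $D$ with $\delta^0(D)\ge\alpha n$.
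\end{thm}

Section 2 contains the tools. The main one, Lemma~\ref{LEM: sdr}, makes linearly many greedy choices at once and leaves none unfinished. Section 3 proves Theorem~\ref{THM: main} and Corollary~\ref{COR: pram}, and Section 4 proves Theorem~\ref{THM: app}. We end with some questions.

\section{Preliminaries and lemmas}

We use standard properties of $\TC$ (see~\cite{BIS,Vol}). It contains counting, sorting, and arithmetic on numbers with $O(\log n)$ bits. It is closed under composition and under polynomially many parallel evaluations. In particular, we can try all strings of $O(\log n)$ bits and select the first that passes a given $\TC$ test. So a probabilistic construction with $O(\log n)$ random bits becomes deterministic if it succeeds with positive probability and its success can be tested. This use of small sample spaces is familiar from~\cite{ABI,Luby}.

From now on, {\it find} means compute in $\TC$. Inputs of bounded size are handled by exhaustive search.

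Let $p$ be a prime and let $1\le g\le p$. For $s=(u,v)\in\Z_p^2$ and $x\in\Z_p$, put
$$h_s^g(x)=\big((ux+v)\bmod p\big)\bmod g .$$
For uniformly random $s$, these values are pairwise independent. Each equals a given $j\in\{0,\ldots,g-1\}$ with probability between $1/(2g)$ and $2/g$. For nonempty $L\subseteq\Z_p$, the number of $x\in L$ with $h_s^g(x)=j$ thus has mean at least $|L|/(2g)$, and its variance is at most its mean. By Chebyshev's inequality,
\begin{equation}\label{EQN: hash}
\Pr\left[\,|\{x\in L: h_s^g(x)=j\}|<\frac{|L|}{4g}\,\right]\le\frac{8g}{|L|}.
\end{equation}
We always take $p$ to be the least prime larger than both the number of objects hashed and the values of $g$ used.

A {\it walk} is a sequence $s_0,\ldots,s_{\ell-1}$ in $\Z_p^2$ in which each term arises from the previous one by one of the eight maps sending $(u,v)$ to
$$(u\pm2v,\,v),\quad (u\pm(2v+1),\,v),\quad (u,\,v\pm2u),\quad (u,\,v\pm(2u+1)).$$
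In a random walk, $s_0$ and the maps are uniform and independent. These maps define the Margulis--Gabber--Galil expander, whose nontrivial normalized eigenvalues have absolute value at most $5\sqrt2/8$. Since $1/20+5\sqrt2/8<0.94$, the hitting estimate for expander walks takes the following form.

\begin{lem}[see Sections 3 and 8 of~\cite{HLW}]\label{LEM: hit}
Let $B_0,\ldots,B_{\ell-1}\subseteq\Z_p^2$ each have size at most $p^2/20$. A random walk has $s_j\in B_j$ for all $j$ with probability at most $0.94^{\ell-1}$.
\end{lem}

It is known that short expander walks can be evaluated in constant depth (see~\cite{GV}). We include a proof, which uses the checkpoint idea of Nepomnja\v{s}\v{c}i\u{\i}~\cite{Nep}.

\begin{lem}\label{LEM: walk}
Let $p\le N^{O(1)}$ and $3\le\ell=O(\log N)$. Given $s_0$ and the sequence of maps, we can find the walk with circuits of size $N^{O(1)}$.
\end{lem}
\begin{proof}
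Write the affine maps as $3\times3$ integer matrices. It suffices to find the product of at most $\ell$ of them. Its entries have absolute value at most $4^\ell$, so there are $N^{O(1)}$ candidates. As $\mathrm{lcm}(1,\ldots,3\ell)\ge2^{3\ell-1}>2\cdot4^\ell$, it is enough to test each candidate modulo every $q\le3\ell$.

A matrix modulo $q$ has $O(\log\log N)$ bits, so a list of $O(\sqrt\ell)$ such matrices has $O(\log N)$ bits. Try all lists of values for every $\lceil\sqrt\ell\rceil$-th partial product. Verify each step between consecutive checkpoints, in parallel, by trying all lists of values for the partial products between them.
\end{proof}

\begin{lem}\label{LEM: sdr}
Given sets $L_1,\ldots,L_t\subseteq[N]$, each of size at least $10t$, we can find distinct elements $x_1,\ldots,x_t$ with $x_i\in L_i$.
\end{lem}
\begin{proof}
Call $i$ {\it open} until $x_i$ is chosen, and let $t'$ be the current number of open indices. Chosen elements are deleted from all the sets, so $|L_i|\ge9t$ at all times. Put $b=\lceil\sqrt{\log_2N}\rceil$, so that $b^b\le N^{O(1)}$.

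Suppose we are given at most $b$ sets, each at least as large as the number of sets. They have distinct representatives among the first $b$ elements of each set, and we can find these by exhaustive search. In particular, we can finish as soon as $t'\le b$.

\medskip
\noindent{\bf Step 1.} Suppose $t'>b$. Divide the open indices into $g=\lceil t'/b\rceil\le2t'/b$ groups of size at most $b$, numbered from $0$. An index $i$ in group $j$ is {\it lucky} for $s$ if at least $b$ elements $x\in L_i$ have $h_s^g(x)=j$. Since $|L_i|/(4g)\ge b$, inequality~(\ref{EQN: hash}) shows that $i$ is unlucky with probability at most $8g/(9t)\le2/b$.

Find an $s$ with at most $2t'/b$ unlucky indices. In each group $j$, use exhaustive search to give the lucky indices distinct representatives of hash value $j$. Different groups cannot choose the same element.

After five such rounds, $t'\le32t/b^5$. We may assume $t'\ge1$, and now $|L_i|\ge b^5t'/4$ for every open $i$. Renumber the open indices as $0,\ldots,t'-1$.

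\medskip
\noindent{\bf Step 2.} Let $\ell=\lceil20\ln N\rceil+1$. Colour $[N]$ with $\ell$ colours using $h_s^\ell$, and let $L_{i,j}$ be the part of $L_i$ with colour $j$. By~(\ref{EQN: hash}), the probability that $|L_{i,j}|<|L_i|/(4\ell)$ for some $i,j$ is at most $32\ell^2/b^5$, which is less than $1$ for large $N$. So we can find a colouring with
$$|L_{i,j}|\ge \frac{b^5t'}{16\ell}\ge160t'\qquad\mbox{for all } i,j.$$

Let $B_{i,j}$ be the set of $s\in\Z_p^2$ such that no $x\in L_{i,j}$ has $h_s^{t'}(x)=i$. By~(\ref{EQN: hash}), $|B_{i,j}|\le p^2/20$. Since $t'\cdot0.94^{\ell-1}<1$, Lemma~\ref{LEM: hit} gives a walk such that every $i$ has some $j$ with $s_j\notin B_{i,j}$. A walk is specified by $O(\log N)$ bits, so we can find one by Lemma~\ref{LEM: walk}.

For each $i$, take the first such $j$, and let $x_i$ be the first element of $L_{i,j}$ with $h_{s_j}^{t'}(x_i)=i$. An element $x$ of colour $j$ can be chosen only by the index $h_{s_j}^{t'}(x)$, so the representatives are distinct.
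\end{proof}

The next two lemmas are forms of the deletion method.

\begin{lem}\label{LEM: conflict}
Let $\cF$ be a nonempty set of polynomial size with a given symmetric and reflexive relation, called conflict. If every member conflicts with at most $|\cF|/(8m)$ members, then we can find $m$ members of which no two conflict.
\end{lem}
\begin{proof}
Number the members from $0$ and take the $2m$ samples $h_s^{|\cF|}(i)$, $i\in[2m]$. A given sample conflicts with some other sample with probability at most $2m\cdot2/(8m)=1/2$. So for some $s$, at least $m$ samples conflict with no other.
\end{proof}

\begin{lem}\label{LEM: sample}
Fix $r\ge1$, $c>0$ and $0<\mu\le c/(40r^2)$, and let $n$ be large. Suppose we are given $O(n^2)$ families $\cF_i\subseteq[n]^r$, each of size at least $cn^r$. Then we can find a set $\cM\subseteq\bigcup_i\cF_i$ of at most $\mu n$ pairwise disjoint tuples with $|\cM\cap\cF_i|\ge c\mu n/8$ for all $i$.
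\end{lem}
\begin{proof}
Let $m=\lfloor\mu n\rfloor$ and let $p$ be the least prime above $n^r$. Evaluate a random polynomial of degree at most $5$ over $\Z_p$ at $1,\ldots,m$, and reduce the values modulo $n^r$. This gives $6$-wise independent samples from $[n]^r$, in which each tuple has probability between $1/(2n^r)$ and $2/n^r$.

The number of samples in $\cF_i$ has mean at least $cm/2$ and sixth central moment $O(m^3)$. So it is below $cm/4$ with probability $O(n^{-3})$. Two samples share an entry with probability at most $2r^2/n$. Hence, with probability at least $1/2$, at most $4r^2\mu m\le cm/10$ samples share an entry with another sample.

Find a polynomial for which this last event holds and every $\cF_i$ receives at least $cm/4$ samples. Discard the samples that meet another sample or lie in no $\cF_i$.
\end{proof}

Finally, we need one step of the classical proof~\cite{Ore}. A {\it gap} in a cyclic ordering of the vertices is a nonadjacent pair of consecutive vertices.

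\begin{lem}\label{LEM: cross}
Given an Ore graph and a cyclic ordering with at least one gap, we can find a cyclic ordering with fewer gaps.
\end{lem}
\begin{proof}
Write the ordering as $v_1,\ldots,v_n$ with $v_1v_n\notin E$. The sets $\{i:v_1v_{i+1}\in E\}$ and $\{i:v_iv_n\in E\}$ lie in $[n-1]$, and their sizes sum to at least $n$. Find a common element $i$ and reverse $v_{i+1},\ldots,v_n$.
\end{proof}

\section{The Proof of Theorem~\ref{THM: main}}
\subsection{Expanding digraphs}

Call an $n$-vertex digraph $D$ {\it $(\alpha,\nu)$-expanding} if $\delta^0(D)\ge\alpha n$ and
$$e(S,T)\ge\nu n^2\quad\mbox{whenever } |S|,|T|\ge\alpha n/2\mbox{ and }|S|+|T|\ge(1-\nu)n.$$
For these digraphs we use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Our absorbers are a version of those of Lo and Patel~\cite{LP}.

\begin{thm}\label{THM: exp}
Fix $\alpha,\nu\in(0,1)$. For all large $n$, we can find a Hamiltonian cycle in every $(\alpha,\nu)$-expanding digraph $D$ on $n$ vertices.
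\end{thm}
\begin{proof}
Let $V=V(D)$. Decreasing $\nu$ weakens the hypothesis, so assume $\nu\le\min\{\alpha/3,1-\alpha\}$. Fix an odd integer $k\ge2/\nu+1$ and put $c=(\nu/2)^{2k}$. Choose positive constants $\mu,\rho,\varepsilon$ in this order, each sufficiently small in terms of all previous constants.

For $S\subseteq V$, let $\Gamma^-(S)$ be the set of vertices with at least $\nu n$ outneighbours in $S$. Let $\Gamma^+(S)$ be the set of vertices with at least $\nu n$ inneighbours in $S$.

\begin{claim}\label{CLA: grow}
Suppose $|S_0|\ge\alpha n/2$ and, for each $j$, we have $|S_{j+1}|\ge|\Gamma^\pm(S_j)|-\nu n/2$ for some choice of sign. Then $\Gamma^+(S_j)=\Gamma^-(S_j)=V$ for all $j\ge k-1$.
\end{claim}
Let $|S|\ge\alpha n/2$ and $X=V\setminus\Gamma^-(S)$. Then $e(X,S)<\nu n^2$, so $|X|<\alpha n/2$ or $|X|+|S|<(1-\nu)n$. Thus $|\Gamma^-(S)|\ge\min\{|S|+\nu n,(1-\alpha/2)n\}$, and the same holds for $\Gamma^+(S)$. By induction,
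$$|S_{j+1}|\ge\min\{|S_j|+\nu n/2,\ (1-\alpha/2-\nu/2)n\}\ge\alpha n/2 .$$
For $j\ge2/\nu$ we obtain $|S_j|\ge(1-\alpha/2-\nu/2)n\ge(1-\alpha+\nu)n$. The claim now follows from $\delta^0(D)\ge\alpha n$.

\medskip
For $b\in V$, put $T_0(b)=N^-(b)$ and $T_{j+1}(b)=\Gamma^-(T_j(b))$. By Claim~\ref{CLA: grow}, $T_k(b)=V$. A {\it link set} is a set $N^+(x)\cap T_j(b)$ with $0\le j<k$ and $x\in T_{j+1}(b)$. There are at most $kn^2$ link sets, and each has size at least $\nu n$.

\begin{claim}\label{CLA: link}
Let $(a_i,b_i)$, $i\in[t]$, be pairs of vertices outside a set $W$. Suppose $W$ meets every link set in at least $(k+10)t$ vertices. Then we can find internally disjoint paths from $a_i$ to $b_i$, each with $k$ internal vertices, all in $W$.
\end{claim}
Put $x_{i,k}=a_i$. For $j=k-1,\ldots,0$ in turn, use Lemma~\ref{LEM: sdr} to choose distinct unused vertices $x_{i,j}\in W\cap N^+(x_{i,j+1})\cap T_j(b_i)$ for all $i$. At most $kt$ vertices are ever used, so each of these sets has at least $10t$ unused vertices. Finally, $x_{i,0}b_i$ is an arc. This proves the claim.

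\medskip
An {\it absorber} for $v$ is a tuple $(x_1,y_1,\ldots,x_k,y_k)$ of distinct vertices other than $v$ such that $D$ contains the arcs
$$x_iy_i\ \ (1\le i\le k),\qquad x_iy_{i+1}\ \ (1\le i<k),\qquad x_kv,\qquad vy_1.$$
Suppose $x_1Z_1Z_2\cdots Z_{k-1}y_k$ is a path avoiding $v$, where $Z_i$ is a path from $y_i$ to $x_{i+1}$. Since $k$ is odd,
\begin{equation}\label{EQN: absorb}
x_1\,Z_2Z_4\cdots Z_{k-1}\,v\,Z_1Z_3\cdots Z_{k-2}\,y_k
\end{equation}
is a path with the same ends, on the same vertices together with $v$.

\begin{claim}\label{CLA: abs}
Every vertex $v$ has at least $cn^{2k}$ absorbers.
\end{claim}
Put $Y_1=N^+(v)$, $X_i=\Gamma^-(Y_i)$ and $Y_{i+1}=\Gamma^+(X_i)$. By Claim~\ref{CLA: grow}, $X_k=V$. Choose $x_k\in N^-(v)$, then $y_k\in N^+(x_k)\cap Y_k$, then $x_{k-1}\in N^-(y_k)\cap X_{k-1}$, and so on down to $y_1$. At each step, at least $\nu n-2k\ge\nu n/2$ choices avoid $v$ and the earlier vertices. This proves the claim.

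\begin{claim}\label{CLA: cover}
Given $U\subseteq V$ with $|U|\le\nu n/2$, we can find a partition of $V'=V\setminus U$ into at most $5\varepsilon n$ paths.
\end{claim}
Put $g=\lceil1/\varepsilon\rceil$ and $L=4g^2$. We maintain a permutation $\sigma$ of $V'$, stored as a table, all of whose cycles have length at least $L$. Initially $\sigma$ is a single cycle. A vertex $z$ is {\it bad} if $z\sigma(z)$ is not an arc. Vertices $z,z'$ are {\it near} if $z'=\sigma^i(z)$ for some $|i|<L$.

A {\it switch} is a tuple $(z_0,\ldots,z_k)$ of vertices of $V'$, no two of them near, such that $z_0$ is bad and $z_i\sigma(z_{i+1})$ is an arc for every $i$. Indices are taken modulo $k+1$.

Fix a bad vertex $z_0$, and define
$$S_0=N^-(\sigma(z_0))\cap V',\qquad S_{j+1}=\Gamma^-(\sigma(S_j))\cap V'.$$
Claim~\ref{CLA: grow}, applied to the sets $\sigma(S_j)$, gives $S_k=V'$. For $i=1,\ldots,k$ in turn, there are thus at least $\nu n$ vertices $z_i\in S_{k-i}$ for which $z_{i-1}\sigma(z_i)$ is an arc. At most $2kL$ of them are near an earlier vertex. So at least $(\nu n/2)^k$ switches begin with $z_0$.

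Suppose at least $\varepsilon n$ vertices are bad. Then there are at least $\varepsilon(\nu/2)^kn^{k+1}$ switches. Say that two switches conflict if a vertex of one is near a vertex of the other. Each switch conflicts with at most $2L(k+1)^2n^k$ switches. By Lemma~\ref{LEM: conflict} we find at least $c'n$ switches without conflicts, where $c'>0$ depends only on our constants. For all of them simultaneously, change the image of $z_i$ to the old value $\sigma(z_{i+1})$.

The result is a permutation with at least $c'n$ fewer bad vertices. Any new cycle contains a vertex $z$ whose image was changed. It also contains the $L-1$ predecessors of $z$ under the old permutation, because their images were not changed. So all cycles still have length at least $L$. After at most $\lceil1/c'\rceil$ rounds, a constant number, fewer than $\varepsilon n$ vertices are bad.

It remains to cut the cycles into pieces that can be listed in constant depth. Mark $z$ if $h_s^g(z)=0$, or if $h_s^g$ is nonzero on all of $z,\sigma(z),\ldots,\sigma^{L-1}(z)$. By~(\ref{EQN: hash}), a vertex is marked with probability at most $2/g+8g/L\le4\varepsilon$. Find an $s$ that marks at most $4\varepsilon n$ vertices.

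Keep the arc $z\sigma(z)$ exactly when $z$ is neither marked nor bad. Any $L$ consecutive vertices of a cycle include a marked one. So we obtain at most $5\varepsilon n$ paths, each with at most $L$ vertices. For each vertex, at most $L$ applications of $\sigma$ give the end of its path and its distance to that end. Sorting by these two values lists the paths, which proves the claim.

\medskip
We now construct the cycle. By Claim~\ref{CLA: abs} and Lemma~\ref{LEM: sample}, find a set $\cM$ of at most $\mu n$ disjoint absorbers that contains at least $c\mu n/8$ absorbers for each vertex. List their arcs $x_1y_1,\ldots,x_ky_k$, one absorber after another. Join consecutive arcs by Claim~\ref{CLA: link}, with $W$ the set of vertices outside the absorbers. The claim applies because $\nu-2k\mu\ge(k+10)k\mu$. We obtain a path $P$ with at most $k(k+2)\mu n\le\nu n/4$ vertices.

Next apply Lemma~\ref{LEM: sample}, with $1,\nu/2,\rho$ in place of $r,c,\mu$, to the link sets with $V(P)$ removed. This gives a set $R\subseteq V\setminus V(P)$ with $|R|\le\rho n$ that meets every link set in at least $\nu\rho n/16$ vertices.

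Apply Claim~\ref{CLA: cover} with $U=V(P)\cup R$. Since $\nu\rho n/16\ge(k+10)(5\varepsilon n+1)$, Claim~\ref{CLA: link} with $W=R$ joins $P$ and the resulting paths into one cycle. All vertices missed by this cycle lie in $R$.

Finally, $c\mu n/8\ge10\rho n$. So Lemma~\ref{LEM: sdr} assigns to each missed vertex its own absorber in $\cM$. These absorbers occupy disjoint intervals of $P$ of bounded length. Making all the replacements~(\ref{EQN: absorb}) at once gives a Hamiltonian cycle. The whole construction is a composition of boundedly many $\TC$ functions.
\end{proof}

\begin{cor}\label{COR: dense}
Fix $\kappa\in(0,1)$ and let $n$ be large. Suppose $D$ has $m\le n$ vertices, $\delta^0(D)\ge\kappa n$, and at most $\kappa^4n^2/8$ ordered pairs of vertices are not arcs. Then we can find a Hamiltonian cycle of $D$.
\end{cor}
\begin{proof}
We have $m\ge\kappa n$. If $|S|,|T|\ge\kappa m/2$, then $e(S,T)\ge\kappa^4n^2/4-\kappa^4n^2/8$. So $D$ is $(\kappa,\kappa^4/8)$-expanding.
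\end{proof}

\subsection{The Proof of Theorem~\ref{THM: main} (1)}

Let $G=(V,E)$ be an Ore graph on $n$ vertices, with $n$ large. Put $\alpha=10^{-4}$ and $\kappa=10^{-5}$. Let $\theta>0$ be a sufficiently small constant and put $\nu=\theta^2$. Constants in $O(\cdot)$ do not depend on $\theta$, and $X\approx Y$ means $|X\triangle Y|=O(\theta n)$. The vertices of degree less than $n/2$ form a clique $K$, possibly empty.

It suffices to partition $V$ into at most two paths. Their concatenation has at most two gaps, which Lemma~\ref{LEM: cross} removes. We use the division into extremal and non-extremal cases familiar from~\cite{KSS}. The procedure for each case depends only on $G$ and at most one vertex $a$. The algorithm runs all the procedures, for all $a$, and takes the first output that is a partition into at most two paths. So it does not have to decide which case holds.

\medskip
\noindent\textbf{Case 1.} $G$ is $(\alpha,\nu)$-expanding.

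Apply Theorem~\ref{THM: exp}.

\medskip
\noindent\textbf{Case 2.} Some vertex $v$ has degree less than $\alpha n$.

Then $v\in K$, so $|K|\le\alpha n+1$ and $G-K$ has minimum degree at least $n/4$. Every other vertex not adjacent to $v$ has degree more than $(1-\alpha)n$. So at most $3\alpha n^2$ ordered pairs are not arcs. Corollary~\ref{COR: dense}, with $1/4$ in place of $\kappa$, gives a Hamiltonian cycle of $G-K$. The clique $K$ supplies the second path.

\medskip
\noindent\textbf{Case 3.} $\delta(G)\ge\alpha n$, and there are sets $S,T$ with $|S|,|T|\ge\alpha n/2$, $|S|+|T|\ge(1-\nu)n$ and $e(S,T)<\nu n^2$.

Let $S_0$ consist of the vertices of $S$ with at most $\theta n$ neighbours in $T$, and define $T_0\subseteq T$ symmetrically. Then $|S\setminus S_0|,|T\setminus T_0|\le\theta n$. Each $x\in S_0$ has a non-neighbour $y\ne x$ in $T_0$, and $d(y)\le n-|S|+\theta n$. With Ore's condition this gives
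$$|S|-\theta n\le d(x)\le n-|T|+\theta n.$$
Hence $|S|+|T|=n+O(\theta n)$, and $x$ has at least $n-|T|-3\theta n$ neighbours outside $T$. By symmetry,
\begin{equation}\label{EQN: nbhd}
N(x)\approx V\setminus T\ \mbox{ for } x\in S_0,\qquad N(y)\approx V\setminus S\ \mbox{ for } y\in T_0 .
\end{equation}
Take $a\in S_0$, and put $B=N(a)$ and $A=V\setminus B$. Then $A\approx T$.

\medskip
\noindent\textbf{Case 3.1.} $S_0\cap T_0=\emptyset$.

Then $S_0\cup T_0\approx V$ and $B\approx S$. By~(\ref{EQN: nbhd}), $N(x)\approx B$ for $x\in S_0$ and $N(y)\approx A$ for $y\in T_0$. Let $A'$ be the set of vertices with at least as many neighbours in $A$ as in $B$, and let $B'=V\setminus A'$. Then $T_0\subseteq A'$ and $S_0\subseteq B'$, so $A'\approx A$ and $B'\approx B$.

Each of $G[A']$ and $G[B']$ therefore has minimum degree at least $\alpha n/2-O(\theta n)\ge\kappa n$ and only $O(\theta n^2)$ nonadjacent pairs. Apply Corollary~\ref{COR: dense} to both.

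\medskip
\noindent\textbf{Case 3.2.} $S_0\cap T_0\ne\emptyset$.

By~(\ref{EQN: nbhd}), $S\approx T\approx A$. So $A$ and $B$ both have size $n/2+O(\theta n)$, and only $O(\theta n^2)$ pairs between them are nonadjacent. Put
$$A^*=\{v:|N(v)\cap A|<2\kappa n\},\qquad B^*=\{v:|N(v)\cap B|<2\kappa n\}.$$
These sets are disjoint, since $\alpha>4\kappa$. Each vertex of $A^*\cap B$ or $B^*\cap A$ lies in at least $n/3$ nonadjacent pairs between $A$ and $B$. So there are $O(\theta n)$ such vertices.

Move $A^*\cap B$ to the first part and $B^*\cap A$ to the second. Then move just enough vertices outside $A^*\cup B^*$ from the larger part to the smaller to make the sizes differ by at most one. If the larger part has too few such vertices, move all of them. The number to be moved is obtained by counting.

The resulting partition $(A',B')$ satisfies $A^*\subseteq A'\approx A$ and $B^*\subseteq B'\approx B$. Every vertex has at least $2\kappa n-O(\theta n)$ neighbours in the opposite part. The rest of the argument is symmetric in the two parts, so assume that $s=|A'|-|B'|\ge0$. Then $s=O(\theta n)$, and $A'=A^*$ if $s\ge2$.

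\begin{claim}\label{CLA: match}
If $s\ge2$, then we can find a matching of $s$ edges in $G[A']$.
\end{claim}
Since $A'=A^*$ and $A'\approx A$, the maximum degree of $G[A']$ is at most $3\kappa n$. In particular, $|K\cap A'|\le3\kappa n+1$. Every vertex of $A'\setminus K$ has at least $n/2-|B'|=s/2$ neighbours in $A'$. Hence $G[A']$ has at least $sn/10$ edges. Each of them meets at most $6\kappa n\le n/80$ of these edges, so Lemma~\ref{LEM: conflict} proves the claim.

\medskip
Write $B'=\{b_1,\ldots,b_m\}$. If $s=1$, set aside one vertex of $A'$. If $s\ge2$, regard the edges from Claim~\ref{CLA: match} as paths. Regard all other vertices of $A'$ as one-vertex paths. In every case we obtain exactly $m$ paths $Q_1,\ldots,Q_m$. Let $q_i$ and $q_i'$ be the first and last vertices of $Q_i$.

Let $D_1$ be the digraph on $[m]$ with an arc $ij$ whenever $i\ne j$ and $q_i'b_j\in E$. All but $O(\theta n)$ vertices of $A'$ are among the $q_i'$. So $\delta^0(D_1)\ge\kappa n$, and only $O(\theta n^2)$ pairs are not arcs. Corollary~\ref{COR: dense} gives a Hamiltonian cycle of $D_1$, and hence a permutation $\pi$ with $q_i'b_{\pi(i)}\in E$ for all $i$.

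Let $D_2$ be the digraph on $[m]$ with an arc $ij$ whenever $i\ne j$ and $b_{\pi(i)}q_j\in E$. It satisfies the same bounds, so we can find a Hamiltonian cycle of $D_2$. Concatenate the paths $Q_ib_{\pi(i)}$ in the order of this cycle. The result covers all of $V$ except the vertex set aside, if there is one, and that vertex forms the second path. \qed

\subsection{The Proofs of Theorem~\ref{THM: main} (2) and Corollary~\ref{COR: pram}}

Let $f$ be a function as in Theorem~\ref{THM: main} (2). For $w\in\{0,1\}^{2m}$ with $m\ge2$, let $G_w$ be the graph on $[2m]$ in which $ij$ is an edge exactly when $w_i\ne w_j$. If $w$ has exactly $m$ ones, then $G_w$ is a Dirac graph. Otherwise $G_w$ is not Hamiltonian. So $w$ has exactly $m$ ones if and only if $f(G_w)$ is a Hamiltonian cycle of $G_w$, which can be checked in $\AC$.

A string $u\in\{0,1\}^m$ has exactly $j$ ones if and only if $u1^{m-j}0^j$ has exactly $m$ ones. Testing all $j$ in parallel, we compute majority and parity by $\AC$ circuits with one layer of $f$-gates. This proves Theorem~\ref{THM: main} (2).

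Functions in $\TC$ are computable in logarithmic space. Being in $\NC^1$, they are also computable in CRCW time $O(\log n/\log\log n)$ with polynomially many processors~\cite{CSV}. In that model, parity requires time $\Omega(\log n/\log\log n)$~\cite{BH}. The reduction above transfers this bound to any algorithm for Dirac graphs, which we stop when its time bound expires. Corollary~\ref{COR: pram} follows. \qed

\section{An application}

\begin{proof}[Proof of Theorem~\ref{THM: app}]
Put $\nu'=\min\{\nu^2/2,\alpha^2/4\}$. By Theorem~\ref{THM: exp}, it is enough to show that $D$ is $(\alpha,\nu')$-expanding. Let $|S|,|T|\ge\alpha n/2$ and $|S|+|T|\ge(1-\nu')n$.

If $|S|\ge(1-\tau)n$, then every vertex has at least $\alpha n/2$ inneighbours in $S$, so $e(S,T)\ge\alpha^2n^2/4$. Otherwise, at least $|S|+\nu n$ vertices have at least $\nu n$ inneighbours in $S$. At least $(\nu-\nu')n\ge\nu n/2$ of them lie in $T$, so $e(S,T)\ge\nu^2n^2/2$.
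\end{proof}

For example, fix $0<\eta<1/4$. Let $D$ have outdegrees $d_1^+\le\cdots\le d_n^+$ and indegrees $d_1^-\le\cdots\le d_n^-$. Suppose that for all $i<n/2$,
$$d_i^+\ge i+\eta n\quad\mbox{or}\quad d^-_{\lfloor n-i-\eta n\rfloor}\ge n-i,$$
and that the same holds with indegrees and outdegrees exchanged. K\"uhn, Osthus and Treglown~\cite{KOT} showed that, for sufficiently small $\tau$ and large $n$, such a digraph is a robust $(\tau^2,\tau)$-outexpander with $\delta^0(D)\ge\eta n$. So Hamiltonian cycles can be found in $\TC$ under this approximate Chv\'atal condition.

\section{Remarks}
We have shown that finding a Hamiltonian cycle in a Dirac graph or an Ore graph is exactly as hard as counting. We do not know whether the same is true for all the digraphs in Theorem~\ref{THM: known} (b), since Lemma~\ref{LEM: cross} reverses a path. Nor does our argument cover the whole class treated in~\cite{Sar}, or the exact condition of Chv\'atal.

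Two further questions concern other resources. Can time $O(\log n)$ be reached with a nearly linear number of processors? Can the $O(\log n)$ distributed rounds of~\cite{BLM} be reduced to a constant?

\end{document}
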